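# Independent clocks: a robust register and quartic precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silva, Nurgalieva and Wilming showed that a quantum clock left exactly unchanged by being read keeps its readable time information in a classical register. We strengthen this result in two ways. First, we remove the assumption of exactness. A clock that is only approximately undisturbed has, on average over the time of reading, an approximate classical register, with an error independent of the Hilbert space dimension. Second, we ask how precise a register driven by a $d$-dimensional clockwork can be. For reset clocks the precision is at most $4d^2$, and the constant is asymptotically optimal. This quadratic limit does not hold for ticking clocks in general: we construct elementary clocks with correlated ticks whose precision is of order $d^4$. This order is optimal among clocks with irreversible ticks and bounded timing jitter.

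> *'Tis with our judgments as our watches, none*
> *Go just alike, yet each believes his own.*
>
> Alexander Pope, *An Essay on Criticism*

**Contents.** I. Introduction · II. General ticking clocks under approximate independence · III. The precision of elementary ticking clocks · IV. Jitter vs precision · V. Previous literature · VI. Discussion & Outlook · Appendices A–D

## I. Introduction

We expect to be able to look at a clock without changing the time it will show later. In quantum theory this is a strong demand, because extracting information usually disturbs a system. Silva, Nurgalieva and Wilming [1] took the demand as a principle, which they called *independence*. From it they derived the structure of a ticking clock: an observer has access only to a classical register, driven by a clockwork that may be quantum mechanical.

Their theorem raises two quantitative questions. The first concerns its hypothesis. No real reading is perfectly gentle, and real clocks have enormous Hilbert spaces. Does the register survive a small disturbance, however large the clock? The second concerns its conclusion. How well can a finite clockwork keep time if it must write to a classical register? Ref. [1] reports a precision quadratic in the clockwork dimension $d$, based on the construction of Ref. [4] and the asymptotic bound $2\pi e\,d^2$ of Ref. [5], and leaves the optimal clockwork open.

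This paper has four aims:

- to derive the register from approximate independence, uniformly in the dimension (Theorem 1);
- to find the sharp limit $4d^2$ for reset clocks (Theorem 2);
- to construct elementary ticking clocks with precision of order $d^4$ (Theorem 3);
- to show that this order is optimal at bounded jitter (Theorem 4 and its corollary).

Sec. II treats the structure of approximately independent clocks. Sec. III turns to the precision of elementary clocks, and Sec. IV to limits on a wider class. Earlier work is discussed in Sec. V and open questions in Sec. VI. The theorems are proved in the appendices. Throughout, $C$ denotes a positive universal constant whose value may change between occurrences.

## II. General ticking clocks under approximate independence

### A. The principle of approximate independence

A clock is a measurable family of states $\rho_t$ on a separable Hilbert space, together with a measurement with Kraus operators $A_1,\dots,A_K$. We write
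$$\mathcal M(\rho)=\sum_kA_k\rho A_k^\dagger,\qquad P_t(k)=\operatorname{Tr}[A_k\rho_tA_k^\dagger].$$

Ref. [1] assumes $\mathcal M(\rho_t)=\rho_t$ for all $t$. The Koashi–Imoto theorem [2,3] then supplies a register with two properties: every $\rho_t$ is block-diagonal in it, and $P_t$ is a time-independent coarse-graining of its distribution.

We weaken the assumption as follows. Let $\pi$ be any probability distribution for the time of reading, and let $\langle\cdot\rangle_\pi$ be the corresponding average.

**Principle 1 (Approximate independence).** *A clock is $\varepsilon$-independent with respect to $\pi$ if* $\big\langle\|\mathcal M(\rho_t)-\rho_t\|_1\big\rangle_\pi\le\varepsilon$.

### B. Emergence of an approximate register

Both properties of the register survive.

**Theorem 1 (Robust classical register).** *Let a clock be $\varepsilon$-independent with $0<\varepsilon\le1/2$. There are finitely many orthogonal projectors $\Pi_n$ summing to the identity, and probability distributions $\{a_{k,n}\}_k$, all independent of $t$, such that with $p_{n|t}=\operatorname{Tr}[\Pi_n\rho_t]$,*
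$$\Big\langle\Big\|\rho_t-\sum_n\Pi_n\rho_t\Pi_n\Big\|_1\Big\rangle_\pi\le\Delta,\qquad
\Big\langle\sum_k\Big|P_t(k)-\sum_np_{n|t}\,a_{k,n}\Big|\Big\rangle_\pi\le\Delta, \tag{1}$$
*where $\Delta=C\sqrt K\,\big(\log_2(1/\varepsilon)\big)^{-1/6}$.*

The proof (Appendix A) builds the register out of the measurement itself. If the measurement is repeated, there is a run length at which two consecutive runs give nearly the same outcome frequencies. A coarse record of these frequencies is therefore nearly repeatable, and can be rounded to a projective measurement.

The average over $t$ cannot be dropped. Consider $N$ qubits in the state $(\cos t\,|0\rangle+\sin t\,|1\rangle)^{\otimes N}$ for $t\in[0,\pi/2]$. Take $A_1=\sqrt F$ and $A_2=\sqrt{1-F}$, where $F$ is the fraction of qubits in $|1\rangle$. The variance of $F$ is at most $1/4N$, so the disturbance vanishes uniformly in $t$ as $N\to\infty$.

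Suppose both bounds in (1) held at every $t$ with $\Delta<1/2$. Since the states are pure, the first gives $\sum_np_{n|t}^2\ge1-\Delta$. One block thus carries weight at least $1-\Delta$, and by continuity it is the same block for all $t$. The second bound then gives $\|P_0-P_{\pi/2}\|_1\le4\Delta<2$, although these distributions have disjoint supports. A continuously moving hand has to cross the boundaries between register values, and Theorem 1 says that these crossings can be made to occupy little time.

## III. The precision of elementary ticking clocks

### A. The model and measures of precision

From here on the register is exactly classical, and we use the classification of Ref. [1]. A clock is *self-timed* if it evolves under a time-independent Lindbladian that preserves block-diagonality on $\bigoplus_n\mathcal H_{C_n}$. It is *elementary* if all blocks are the same clockwork space $\mathcal H_C$ and the unnormalised states $\varrho_n(t)=\Pi_n\rho_t\Pi_n$ obey
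$$\dot\varrho_n=-i[H,\varrho_n]+\sum_k\mathcal D_{L_k}[\varrho_n]+\sum_j\Big(J_j\varrho_{n-1}J_j^\dagger-\tfrac12\{J_j^\dagger J_j,\varrho_n\}\Big), \tag{2}$$
where $\mathcal D_L[\varrho]=L\varrho L^\dagger-\frac12\{L^\dagger L,\varrho\}$. The register starts at $0$, and $T_n$ is the first time at which it shows at least $n$.

The precision is the inverse Fano factor,
$$R_1=\liminf_{t\to\infty}\frac{\langle n\rangle_t}{\langle n^2\rangle_t-\langle n\rangle_t^2}.$$
A *reset clock* returns to a fixed state after every tick. If its waiting time has mean $\mu$ and variance $\sigma^2$, then $R_1$ equals $R_2=\mu^2/\sigma^2$ [1].

We also need a measure of regularity over finite stretches. Choose the unit of time so that $\mathbb ET_n/n\to1$, and compare the mean arrival times in two adjacent windows of $\ell$ ticks:
$$v_n(\ell)=\mathbb E\Big[\Big(\frac1\ell\sum_{k=1}^\ell(T_{n+k}-T_{n+k-\ell})-\ell\Big)^2\Big],\qquad
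V(\ell)=\limsup_{N\to\infty}\frac1N\sum_{n=\ell}^{\ell+N-1}v_n(\ell). \tag{3}$$
This is an Allan-type variance for the timing error. Independent displacements of the ticks (*jitter*) contribute a term proportional to $1/\ell$. Independent intervals of variance $1/R$ give $V(\ell)=(2\ell^2+1)/(3\ell R)\le\ell/R$.

### B. Reset clocks: the sharp quadratic limit

**Theorem 2 (Optimal reset clocks).** *Consider an elementary clock with $\dim\mathcal H_C\le d$ in any initial state. If its first tick has finite mean $\mu$ and variance $\sigma^2$, then*
$$\mu^2/\sigma^2\le4d^2.$$
*There are reset clocks of dimension at most $d$ with $R_2=(4-o(1))d^2$ as $d\to\infty$.*

The bound has a simple origin (Appendix B). The mean remaining wait is an observable with at most $d$ eigenvalues, while the actual remaining wait runs continuously down to zero. At some moment it must lie in the middle of a gap between eigenvalues. The clocks that attain the bound are constructed in Appendix C.

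### C. Correlated ticks: quartic precision

Incoherent clockworks gain nothing from correlations between ticks. They obey $(\mathbb ET_n)^2/\operatorname{Var}T_n\le nd$, and a reset clock attains this [4]. Quantum clockworks gain a further factor of order $d^2$ over Theorem 2.

**Theorem 3 (Quartic precision).** *For every $d\ge8$ and every $\eta\in[2/d,1/4]$ there is an elementary clock with $\dim\mathcal H_C\le d$ such that, for every initial clockwork state and all $t\ge0$ and $n,\ell\ge1$,*
$$|\langle n\rangle_t-t|\le C,\qquad \langle n^2\rangle_t-\langle n\rangle_t^2\le C+\frac{Ct}{\eta^2d^4}, \tag{4}$$
$$|\mathbb ET_n-n|\le C,\qquad V(\ell)\le C\Big(\frac{\eta^2}{\ell}+\frac{\ell}{\eta^2d^4}\Big). \tag{5}$$
*In particular, $\eta=1/4$ gives $R_1\ge d^4/C$.*

Since (4) holds at all times, the gain is not only asymptotic. With $\eta=1/4$, the root-mean-square error of the register stays bounded for of order $d^4$ ticks.

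We describe the mechanism here and give the proof in Appendix D. The clockwork carries a wave packet along a track at unit speed. With $d$ levels, the packet can have a momentum bandwidth of order $d$ and hence a width of order $1/d$. A reset clock detects the packet sharply at the end of the track and prepares a new one, which adds a variance of order $1/d^2$ on every lap.

Our clock instead ticks at a random point of a zone of width $\eta$, and moves the *same* packet back by exactly one unit. The randomness of the tick does not accumulate, because the packet remembers how early or late the tick was. The price is a momentum kick of order $1/\eta$. These kicks add up as a random walk and exhaust the bandwidth only after about $(\eta d)^2$ laps. Only then must the packet be measured and replaced. The variance $1/d^2$ is thus paid once in $(\eta d)^2$ ticks.

## IV. Jitter vs precision

The clocks of Theorem 3 gain long-time precision by making each tick less sharp. We now show that this exchange is unavoidable. The argument needs neither a serial register nor a clockwork independent of the register.

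**Theorem 4 (Noise floor).** *Consider a self-timed clock whose integer register never decreases, with $\dim\mathcal H_{C_n}\le d$ for all $n$ and $\mathbb ET_n/n\to1$. Then for every $\ell\ge1$,*
$$V(\ell)\ge\frac1{16d^2}.$$

The proof is in Appendix B. We say that a clock *has precision $R$ at jitter $J$* if
$$V(\ell)\le\frac{J^2}{\ell}+\frac{\ell}{R}\qquad\text{for all }\ell\ge1 .$$
Let $R^*(d,J)$ be the supremum of such $R$ over the clocks of Theorem 4.

**Corollary 4.1 (Optimal trade-off).** *For all $J>0$,*
$$R^*(d,J)\le\max\{32\,d^2,\;4096\,J^2d^4\}.$$
*For $C/d\le J\le1$, elementary clocks achieve $R\ge J^2d^4/C$. In this range $R^*(d,J)=\Theta(J^2d^4)$.*

*Proof.* Choosing $\ell=\lceil J\sqrt R\,\rceil$ in Theorem 4 gives $1/(16d^2)\le2J/\sqrt R+1/R$. One of the two terms is at least $1/(32d^2)$, which is the upper bound. For the lower bound, take $\eta$ in (5) to be a small constant multiple of $J$. ∎

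The quadratic law is therefore the endpoint $J\sim1/d$ of a trade-off that reaches $d^4$ when the jitter is a fixed fraction of the period. Throughout this range, register-dependent clockworks and non-serial registers improve on elementary clocks by at most a constant factor. Ref. [1] asked whether these two freedoms increase precision. For irreversible ticks at prescribed jitter, the corollary answers this at the level of scaling.

## V. Previous literature

### A. Exact vs approximate independence

The independence principle and the classification of clocks are due to Ref. [1], whose structure theorem rests on Refs. [2,3]. Averaging over repetitions of a channel is also the starting point of the algebraic proof in Ref. [3]. We stop the average at a finite length, using a pigeonhole argument familiar from quantitative mean ergodic theorems, and then apply a rounding theorem of de la Salle [8].

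Two related stability problems have been studied. Ref. [9] asks when an approximate fixed-point equation can be made exact by perturbing the state and the channel. Ref. [10] describes channels that are almost idempotent on all inputs. Theorem 1 constrains the measurement only on the clock's own states, and yields one register for the whole family. We know of no earlier dimension-free statement of this kind.

### B. Bounds on the performance of clocks

- **Single ticks.** Ref. [4] used a moving wave packet to reach $R_2\gtrsim d^{2-\zeta}$ for every $\zeta>0$, and Ref. [6] observed quadratic scaling numerically. Ref. [5] proved the asymptotic bound $2\pi e\,d^2\approx17.1\,d^2$ by an entropic argument. Theorem 2 replaces this constant by the optimal one and holds for every $d$. The mean remaining wait is also the main tool in the classical theorem of Aldous and Shepp [11]. See Ref. [16] for the discrete-time problem.

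- **Concentrated waiting times.** The waiting-time densities in Appendix C are damped trigonometric polynomials. These are known as concentrated matrix-exponential distributions, and their least variance is studied in Refs. [12,13]. We claim no novelty for these densities. The new content of Theorem 2 is that no quantum clockwork does asymptotically better.

- **Correlated ticks.** Ref. [14] shows that correlated ticks in a chain of $N$ qubits suppress the accumulation of errors. It finds numerically $R_1\sim N^{1.86}$, with $d=2^N$. Ref. [15] studies advantages from feedback. The bound of Ref. [5] has been read as a quadratic limit on ticking clocks in general [1,6]. It is a theorem about a single tick, and Theorem 3 shows that it does not extend to $R_1$.

- **Laser coherence.** The closest precedent for Theorems 3 and 4 is the result of Baker, Saadatmand, Berry and Wiseman [7] that the coherence of a laser can scale as the fourth power of its stored excitation number. We borrow two ideas from it: reading a phase reference weakly while confining its energy, and bounding performance by comparing estimates from adjacent time windows. Their output is an optical beam, and their resource is energy. Here the output is a classical count, and the mechanism that produces one tick per cycle must itself fit within the $d$ levels.

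## VI. Discussion & Outlook

### A. The robustness of the register

Theorem 1 shows that the classical register does not depend on perfect non-disturbance. Its error decreases only logarithmically in $\varepsilon$, and we do not know whether a dimension-free power law holds. The theorem concerns states and readings. It does not give the further splitting of each block into clockwork and display, or an approximate form of the dynamics.

### B. The ultimate precision

We have shown that $d^4$ is attainable, and that it is optimal for irreversible clocks at bounded jitter. We have not proved $R_1\le Cd^4$ without a condition on the jitter. Clocks whose ticks wander by many periods before being corrected are not excluded by Corollary 4.1, and neither are clocks with reversible ticks.

Dimension is also the only resource counted here. The couplings of our clocks are allowed to grow with $d$, and their entropy production is not constrained. The thermodynamic cost of quartic precision remains open.

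## Appendix A: Construction of the approximate register

We prove Theorem 1 using the following result [8, Theorem 1.2]. *If a finite POVM $\{F_n\}$ and a state $\sigma$ satisfy $\sum_n\operatorname{Tr}[\sigma F_n^2]>1-b$, then there is a projective measurement $\{\Pi_n\}$ on the same space with $\sum_n\operatorname{Tr}[\sigma(F_n-\Pi_n)^2]<9b$.*

**Two runs that agree.** Draw $t$ from $\pi$ and apply the measurement repeatedly to $\rho_t$, with no evolution in between. Since $\mathcal M$ contracts the trace norm,
$$\big\langle\|\mathcal M^j(\rho_t)-\rho_t\|_1\big\rangle_\pi\le j\varepsilon. \tag{A1}$$
Let $f_m,f_m'\in\mathbb R^K$ be the outcome frequencies in rounds $1,\dots,m$ and $m+1,\dots,2m$. Set $u_m=\mathbb E\|f_m\|_2^2\in[0,1]$. By (A1), $\mathbb E\|f'_m\|_2^2\le u_m+m\varepsilon$. As $f_{2m}=(f_m+f_m')/2$, the parallelogram law gives
$$\mathbb E\|f_m-f'_m\|_2^2\le4(u_m-u_{2m})+2m\varepsilon.$$
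Let $L=\lceil\frac12\log_2(1/\varepsilon)\rceil$ and sum over $m=1,2,4,\dots,2^{L-1}$. The total is at most $4+2^{L+1}\varepsilon\le8$. Hence some $m\le\varepsilon^{-1/2}$ satisfies
$$\mathbb E\|f_m-f_m'\|_1\le\sqrt{8K/L}.$$

**Binning.** Cover $\mathbb R^K$ by a uniformly shifted cubic grid of side $h=K^{-1/2}L^{-1/6}$. It separates two points $f,f'$ with probability at most $\|f-f'\|_1/h$. We can therefore fix a shift for which $f_m$ and $f_m'$ fall in different cells with probability at most $\beta=\sqrt8\,KL^{-1/3}$. We may assume $\beta<1/3$, since otherwise (1) is trivial for large enough $C$.

Label the cells that meet the probability simplex by $n$, and choose a probability vector $\{a_{k,n}\}_k$ in each. Let $F_n$ be the POVM element of the event "$f_m$ lies in cell $n$", and let $\sigma_{n,t}$ be the unnormalised state after that event. Put $\sigma_n=\langle\sigma_{n,t}\rangle_\pi$ and $\sigma=\sum_n\sigma_n$. Agreement of the two runs means
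$$\sum_n\operatorname{Tr}[\sigma_nF_n]\ge1-\beta.$$

**Rounding.** From $\sigma\ge\sigma_n$ and $F_n^2\ge2F_n-1$ we get $\sum_n\operatorname{Tr}[\sigma F_n^2]\ge1-2\beta$. Apply the quoted theorem with $b=3\beta$. Since
$$1-\Pi_n=(1-\Pi_n)^2\le2(1-F_n)^2+2(F_n-\Pi_n)^2,$$
we obtain $\sum_n\operatorname{Tr}[\sigma_n(1-\Pi_n)]\le2\beta+54\beta=56\beta$.

For $\omega\ge0$ and a projector $\Pi$, the gentle measurement inequality reads $\|\omega-\Pi\omega\Pi\|_1\le2\sqrt{\operatorname{Tr}\omega\,\operatorname{Tr}[\omega(1-\Pi)]}$. With the Cauchy–Schwarz inequality it gives
$$\Big\langle\sum_n\|\sigma_{n,t}-\Pi_n\sigma_{n,t}\Pi_n\|_1\Big\rangle_\pi\le2\sqrt{56\beta}. \tag{A2}$$

Now $\sum_n\sigma_{n,t}=\mathcal M^m(\rho_t)$. By (A1) and (A2), $\rho_t$ is on average within $r=\sqrt\varepsilon+2\sqrt{56\beta}$ of the block-diagonal operator $\sum_n\Pi_n\sigma_{n,t}\Pi_n$. Pinching fixes that operator and is a contraction, so the first quantity in (1) is at most $2r$. The same estimates give $\langle\sum_n|p_{n|t}-\operatorname{Tr}\sigma_{n,t}|\rangle_\pi\le2r$.

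Finally, (A1) implies $\langle\|P_t-\mathbb E[f_m|t]\|_1\rangle_\pi\le\sqrt\varepsilon$, and each cell has $\ell_1$-diameter $Kh$. The second quantity in (1) is therefore at most $\sqrt\varepsilon+Kh+2r$. All these terms are $O(\sqrt K\,L^{-1/6})$. ∎

## Appendix B: Upper bounds on precision

**Lemma 1.** *Consider a measurement with outcome $z\in\mathbb R\cup\{\infty\}$ on a space of dimension at most $d$. There is a set $\Lambda$ of at most $d$ real numbers such that, in every state and for every real $y$,*
$$\mathbb E(z-y)^2\ge\operatorname{dist}(y,\Lambda)^2.$$
*In every state with $\mathbb Ez^2<\infty$ we also have $\mathbb Ez\le\max\Lambda$.*

*Proof.* The vectors with finite second moment form a subspace $\mathcal F$, which supports every state with finite second moment. For other states there is nothing to prove. By Naimark's theorem, the measurement on $\mathcal F$ is an isometry $\iota$ followed by the spectral measurement of a self-adjoint operator $\hat z$. Let $\Lambda$ be the spectrum of $\Theta=\iota^\dagger\hat z\iota$. Then $\mathbb Ez=\langle\Theta\rangle$, and for $\psi\in\mathcal F$,
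$$\|(\hat z-y)\iota\psi\|\ge\|(\Theta-y)\psi\|\ge\operatorname{dist}(y,\Lambda)\|\psi\|. \qquad ∎$$

**The bound in Theorem 2.** The dynamics is time-independent, so the remaining wait for the first tick is at every moment the outcome of the same measurement on $\mathcal H_C$. Let $\Lambda$ be its set from Lemma 1.

Fix $y\in[0,\mu]$ and consider the time $\mu-y$. If the clock has already ticked, then $(T_1-\mu)^2\ge y^2$. Otherwise $T_1-\mu$ is the remaining wait minus $y$, and Lemma 1 applies to the conditional state. Hence
$$\sigma\ge\operatorname{dist}(y,\Lambda\cup\{0\})\qquad\text{for all }y\in[0,\mu].$$
Because $\max\Lambda\ge\mu$, at most $d-1$ points of $\Lambda$ lie in $(0,\mu)$. They cut $[0,\mu]$ into at most $d$ intervals. Taking $y$ to be the midpoint of the longest gives $\sigma\ge\mu/2d$. ∎

**Proof of Theorem 4.** Fix $n\ge\ell$ and write $v_n(\ell)=\mathbb E(Z-y)^2$, where $Z=\frac1\ell\sum_{k=1}^\ell T_{n+k}$ and $y$ is a function of $T_1,\dots,T_n$. If the register shows $n$ at time $t$, then $Z-t$ is the outcome of a measurement on $\mathcal H_{C_n}$ that does not depend on $t$. Let $\Lambda$ be its set from Lemma 1.

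Put $w=T_{n+1}-T_n$ and condition on the history $\mathfrak h$ of the register up to $T_n$. On the event $w>r$, the register shows $n$ at time $T_n+r$. For $0\le r\le b$, Lemma 1 therefore gives
$$\mathbb E[(Z-y)^2\,|\,\mathfrak h]\ge\Pr[w>b\,|\,\mathfrak h]\,\operatorname{dist}(y-T_n-r,\Lambda)^2.$$
A closed interval of length $b$ cannot be covered by $d$ open intervals of length $b/d$. Some $r$ thus makes the distance at least $b/2d$. Averaging over $\mathfrak h$ yields $\Pr[w>b]\le4d^2v_n(\ell)/b^2$, and so
$$\mathbb Ew\le\int_0^\infty\min\Big\{1,\frac{4d^2v_n(\ell)}{b^2}\Big\}\,db=4d\sqrt{v_n(\ell)}.$$
The average of $\mathbb Ew$ over $n$ tends to $1$. Jensen's inequality then gives $V(\ell)\ge1/(16d^2)$. ∎

## Appendix C: Finite tracks and optimal reset clocks

We work in $L^2(\mathbb R)$ with position $x$ and momentum $p=-i\partial_x$, and write $\hat f(p)=\int f(x)e^{-ipx}dx$. Functions on subsets of $\mathbb R$ are extended by zero. Operators such as $x$, $x^2$ or $G(p)$ act on subspaces by compression. We write $O(W^{-\infty})$ for a quantity that decays faster than every power of $W$.

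**Tracks.** Fix $P,\theta>0$ and a large bandwidth $W$, and set $\gamma=(4/P)\ln W$. For a smooth non-decreasing $S:[0,\infty)\to[0,1]$ that eventually equals $1$, define
$$\mathcal H_C=\operatorname{span}\Big\{\sqrt{S(x)}\,e^{-\gamma x+i\omega x}:\ \omega\in\tfrac{2\pi}P\mathbb Z,\ |\omega|\le(1+\theta)W\Big\}\subset L^2[0,\infty).$$
Its dimension is at most $(1+\theta)PW/\pi+1$. For $f=\sqrt S\,u\in\mathcal H_C$ put $Z_tf=\sqrt S\,u(\cdot+t)$, which is a semigroup on $\mathcal H_C$. We use two choices of $S$, each with an *exit map* $Y$:

- **Sharp track:** $S=1$ and $Yf=u(0)\in\mathbb C$, with $x=0$ on the exit space.
- **Soft track:** $S(x)=\int_0^xg_\eta^2$ and $Yf=g_\eta u\in L^2[0,\eta]$. Here $g_\eta(x)=\eta^{-1/2}g(x/\eta)$, where $g$ is a fixed smooth normalised function, positive on $(0,1)$ and zero elsewhere.

In both cases, integration by parts gives, for every polynomial $q$,
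$$\frac d{dt}\langle Z_tf|q(x)|Z_tf\rangle\Big|_{t=0}=-\langle f|q'(x)|f\rangle-\langle Yf|q(x)|Yf\rangle. \tag{C1}$$
Taking $q=1$ shows that $Z_t=\exp[-t(iH+\frac12Y^\dagger Y)]$ with $H$ Hermitian.

Let $\Phi$ be any channel from the exit space to $\mathcal H_C$. The map $\varrho\mapsto\Phi(Y\varrho Y^\dagger)$ acts on a finite-dimensional space, so it has finitely many Kraus operators $J_j$, with $\sum_jJ_j^\dagger J_j=Y^\dagger Y$. Together with $H$, these define an elementary clock of the form (2).

The next lemma places wave packets on the track. Write $\|f\|_*=\|(1+x^2)f\|$.

**Lemma 2.** *Let $0\le\chi\le1$ be smooth and compactly supported in $(0,P)$, with $S=1$ on its support. There is a bounded linear map $Q:L^2(\mathbb R)\to\mathcal H_C$ such that*
$$\|Qf-\chi f\|_*=O(W^{-4})\|f\|$$
*whenever $\hat f$ is supported in $[-W,W]$. The implied constant depends only on $P$, $\theta$ and $\chi$.*

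*Proof.* Let $v=e^{\gamma x}\chi f$ and let $v_{\rm per}$ be its $P$-periodic extension. Let $v_{\rm cut}$ be the part of its Fourier series with $|\omega|\le(1+\theta)W$. Define $Qf=\sqrt S\,e^{-\gamma x}v_{\rm cut}$ on $x\ge0$. Since $e^{-\gamma P}=W^{-4}$,
$$\sqrt S\,e^{-\gamma x}v_{\rm per}=\sum_{m\ge0}W^{-4m}(\chi f)(x-mP)\qquad(x\ge0).$$
The terms with $m\ge1$ have total $*$-norm $O(W^{-4})\|f\|$.

It remains to bound the discarded Fourier coefficients. Integrating by parts $N$ times, the Fourier transform of $e^{\gamma x}\chi$ at $k$ is $O(W^4(\gamma/|k|)^N)$. For $|p|\le W$ and $|\omega|>(1+\theta)W$ we have $|\omega-p|\ge\theta|\omega|/(1+\theta)$. Convolving with $\hat f$ gives
$$|\hat v(\omega)|=O\big(W^{9/2}(\gamma/|\omega|)^N\big)\|f\|$$
for every $N$. Thus $v_{\rm per}-v_{\rm cut}$ has norm $O(W^{-\infty})\|f\|$ on one period. After multiplication by $\sqrt S\,e^{-\gamma x}$, the same bound holds for its $*$-norm. ∎

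**Attainability in Theorem 2.** Take the sharp track with $P=1+\theta$, and $\chi=1$ near $x=1$. Choose a normalised $\varphi$ whose Fourier transform is smooth, real, even and supported in $[-1,1]$. By letting $\hat\varphi$ approximate a multiple of $\cos(\pi p/2)$ in $H^1_0(-1,1)$, we can arrange
$$\sigma_\varphi^2:=\int x^2|\varphi|^2=\frac{\int|\hat\varphi'|^2}{\int|\hat\varphi|^2}\le\frac{\pi^2}4+\theta .$$
Let $f_0$ be the normalised image of $\sqrt W\varphi(W(x-1))$ under $Q$, and let $\Phi$ prepare $f_0$.

The waiting-time density is $|YZ_tf_0|^2=|f_0(t)|^2$. By Lemma 2 and the rapid decay of $\varphi$,
$$\mu=1+O(W^{-4}),\qquad \sigma^2=\sigma_\varphi^2W^{-2}+O(W^{-4}).$$
The choice $W=\pi(d-1)/(1+\theta)^2$ keeps the dimension at most $d$ and gives
$$\liminf_{d\to\infty}\frac{R_2}{d^2}\ge\frac{\pi^2}{(1+\theta)^4(\pi^2/4+\theta)} .$$
Letting $\theta\to0$ completes the proof. ∎

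## Appendix D: The quartic clock

We prove Theorem 3. For bounded $d$ a Poisson clock suffices, so we assume that $d$ is large. Use the soft track with $P=2$, $\theta=1$ and $W=d/2$, whose dimension is at most $4W/\pi+1\le d$. Fix $\chi$ equal to $1$ on $[3/4,3/2]$ and supported in $[1/2,7/4]$. Put
$$M=\eta W\in[1,W/4],\qquad\delta=W^{-4}.$$
All constants below are independent of $W$ and $\eta$. It remains to choose $\Phi$ and analyse the resulting clock.

### 1. From one tick to the next

On $\mathcal H_C$, the amplitude for exit after a time $t$ is $B_t=YZ_t$. Explicitly,
$$(B_tf)(x)=g_\eta(x)\,\frac{f(x+t)}{\sqrt{S(x+t)}} .$$
This formula defines an isometry $f\mapsto(B_tf)_{t>0}$ on all of $L^2[0,\infty)$, because $\int g_\eta^2(x)\int_x^\infty|u|^2=\int S|u|^2$. It conserves the sum of elapsed time and position:
$$(t+x)B_t=B_t\,x. \tag{D1}$$

For a bounded operator $O$ on the exit space, let $\widetilde O=\int_0^\infty B_t^\dagger OB_t\,dt$. This is the expected value of $O$ at the next tick, and $\|\widetilde O\|\le\|O\|$.

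Suppose $f$ is supported in $[\eta,\infty)$. Then $B_tf=g_\eta f(\cdot+t)$, which vanishes for $t<0$, so the integral over $t$ extends to $\mathbb R$. For bounded $G(p)$, Plancherel's theorem gives
$$\langle f|\widetilde G|f\rangle=\langle f|\bar G(p)|f\rangle,\qquad\langle f|\widetilde x|f\rangle=\bar x\,\|f\|^2. \tag{D2}$$
Here $\bar x=\int xg_\eta^2$ and $\bar G(p)=\mathbb E\,G(p+\xi)$, where the kick $\xi$ has the even density $|\hat g_\eta|^2/2\pi$. By scaling, $\zeta=\xi/W$ satisfies $\mathbb E\zeta^2\le C/M^2$ and $\mathbb E\zeta^4\le C/M^4$.

### 2. Replacing the packet near the band edge

Fix a smooth $a:\mathbb R\to(0,\pi/2]$ with $a(y)=\pi/2$ for $y\le1$ and $a(y)=y^{-2}$ for $y\ge2$. Define
$$\alpha(p)=a\big(\sqrt M(1-p^2/W^2)\big),\qquad c=\cos\alpha,\qquad s=\sin\alpha,$$
$$D_\pm(p)=\max\{1\mp p/W,\ M^{-1/2}\},\qquad D=\min\{D_+,D_-\}.$$
The function $c$ vanishes for $|p|\ge W$. The argument $y$ of $a$ obeys $\sqrt MD\le\max\{y,1\}\le2\sqrt MD$. Therefore
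$$\frac1{CMD^2}\le s\le\frac C{MD^2},\qquad|\alpha'|\le\frac{Cs}{WD}. \tag{D3}$$

Let $\phi(x)=\sqrt W\phi_1(Wx)$, where $\phi_1$ is a fixed real, even, normalised function with smooth Fourier transform supported in $[-1/2,1/2]$. Its position variance is $\sigma_\phi^2=O(W^{-2})$.

Define an isometry $U$ from $L^2[0,\eta]$ to $L^2(\mathbb R)\otimes(\mathbb C\oplus L^2(\mathbb R))$, the second factor being an environment, by
$$(Uf)(x)=(c(p)f)(x-1)\ \oplus\ \big[y\mapsto(s(p)f)(y)\,\phi(x-1-y)\big].$$
The first branch moves the packet back by one unit. The second measures its position $y$ and prepares a fresh packet at $y+1$. Both outputs have momenta in $[-W,W]$.

In momentum space $x=i\partial_p$. Using $cc'+ss'=0$ and $c'^2+s'^2=\alpha'^2$, we find
$$U^\dagger xU=x+1,\qquad U^\dagger x^2U=(x+1)^2+\alpha'^2+\sigma_\phi^2s^2,\qquad U^\dagger\bar GU=c^2\bar G+s^2\langle\phi|\bar G|\phi\rangle. \tag{D4}$$

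### 3. The cost per tick

The variance added in (D4) is large near the band edge. We show that the edge contributes little on average by means of the potential
$$G(p)=\frac A{W^2}\big(D_+^{-2}+D_-^{-2}\big),$$
where the constant $A\ge1$ is fixed below. Note that $0\le G\le2AM/W^2$.

By convexity, $D_+(p+\xi)\ge D_+(p)-b\zeta$ for some $b\in\{0,1\}$ depending only on $p$. On the event $|\zeta|\le D_+(p)/2$ this gives
$$D_+(p+\xi)^{-2}\le D_+^{-2}+2b\zeta D_+^{-3}+C\zeta^2D_+^{-4},$$
and the linear term averages to zero by symmetry. The complementary event has probability at most $C/(M^4D_+^4)$, and $D_+(p+\xi)^{-2}\le M$ always. The same holds for $D_-$. With (D3), we obtain
$$\bar G\le G+\frac{CA}{W^2M^2D^4}\le G+\frac{CAs^2}{W^2}.$$
In particular $\langle\phi|\bar G|\phi\rangle\le CA/W^2$, because $D\ge1/2$ on the momentum support of $\phi$.

Now write $c^2\bar G-G=c^2(\bar G-G)-s^2G$, and use $G\ge A/(WD)^2$ together with (D3). This yields
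$$\alpha'^2+\sigma_\phi^2s^2+c^2\bar G+s^2\langle\phi|\bar G|\phi\rangle-G\le\frac{s^2}{W^2}\Big(\frac{C_1-A}{D^2}+C_2A\Big),$$
with $C_1,C_2\ge1$ independent of $A$. Choose $A=2C_1$. The bracket is then positive only where $D^2>1/(2C_2)$, and there $s\le C/M$. Since $M^2W^2=\eta^2W^4$, we conclude that
$$U^\dagger(x^2+\bar G)U\le(x+1)^2+G+\frac C{\eta^2W^4}. \tag{D5}$$

### 4. Returning to the finite clockwork

The functions $c$ and $1-s$ are supported in $[-W,W]$. Their $N$th derivatives are $O((\sqrt M/W)^N)=O(W^{-N/2})$, so their convolution kernels are $O(W(\sqrt W|x|)^{-N})$ for every $N$.

Hence, for a unit vector $f$ supported in $[0,\eta]\subset[0,1/4]$, both $c(p)f$ and $s(p)f$ have $*$-norm $O(W^{-\infty})$ outside $[-1/8,3/8]$. The same is true of $\phi$ outside $[-1/8,1/8]$. The output of $U$ is thus concentrated on $[3/4,3/2]$:
$$\|(1+x^2)(1-\chi)U\|=O(W^{-\infty}).$$
Set $U'=(Q\otimes1)U$. Lemma 2 now gives $\|(1+x^2)(U'-U)\|=O(\delta)$.

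The map $U'$ takes values in the clockwork, but it is only approximately isometric and unbiased. We correct both defects exactly. Let $f_-$ and $f_+$ be the normalised images under $Q$ of $\phi(x-7/8)$ and $\phi(x-11/8)$. Their mean positions are $m_-=7/8+O(\delta)$ and $m_+=11/8+O(\delta)$. For $\lambda\in[0,1]$, define operators $F_\pm$ on $L^2[0,\eta]$ by
$$F_++F_-=1-(1-\lambda)U'^\dagger U',\qquad m_+F_++m_-F_-=x+1-(1-\lambda)U'^\dagger xU'.$$
Solving these equations gives, uniformly in $\lambda$,
$$(m_+-m_-)F_\pm=\pm\lambda(x+1-m_\mp)+O(\delta).$$
Since $1\le x+1\le5/4$, we have $\pm(x+1-m_\mp)\ge1/8-O(\delta)$. Taking $\lambda$ to be a large enough constant times $\delta$ makes both $F_\pm$ positive and of norm $O(\delta)$. We define $\Phi$ through its adjoint,
$$\Phi^\dagger(O)=(1-\lambda)U'^\dagger OU'+\langle f_+|O|f_+\rangle F_++\langle f_-|O|f_-\rangle F_- .$$
This map is completely positive and unital, so $\Phi$ is a channel into $\mathcal H_C$.

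For $O\in\{x^2,\widetilde G,\widetilde x\}$, the estimates above give $\Phi^\dagger(O)=U^\dagger\chi O\chi U+O(\delta)$. The range of $\chi U$ is supported in $[\eta,\infty)$, so (D2) allows us to replace $\widetilde G$ by $\bar G$ and $\widetilde x$ by $\bar x$. Removing $\chi$ again costs $O(W^{-\infty})$. Using (D5) and setting $\kappa=C/(\eta^2W^4)\ge\delta$, we arrive at
$$\Phi^\dagger(x)=x+1,\qquad\Phi^\dagger(x^2+\widetilde G)\le(x+1)^2+G+\kappa,\qquad\Phi^\dagger(\widetilde x)=\bar x+O(\delta). \tag{D6}$$
The first identity is exact by the definition of $F_\pm$.

### 5. Counting statistics

For operators $O_n$ on $\mathcal H_C$, write $\langle O_n\rangle_t=\sum_n\operatorname{Tr}[\varrho_n(t)O_n]$. All moments of $n$ are finite, because the tick rate is bounded. Every $f\in\mathcal H_C$ obeys $|f(x+2)|=W^{-4}|f(x)|$ for $x\ge\eta$, so $\langle x^2\rangle_t\le C$ in every state.

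Let $q$ be a polynomial and consider $\langle q(n-t-x)\rangle_t$. Its explicit time derivative cancels the first term of (C1), which leaves
$$\frac d{dt}\langle q(n-t-x)\rangle_t=\sum_n\operatorname{Tr}\Big[Y\varrho_nY^\dagger\Big(\Phi^\dagger\big(q(n+1-t-x)\big)-q(n-t-x)\Big)\Big].$$
For $q(z)=z$ the right side vanishes by (D6). Hence $\langle n\rangle_t=t+O(1)$.

For $q(z)=z^2$ the operator in the inner bracket is $\Phi^\dagger(x^2)-(x+1)^2$. The definition of $\widetilde G$ also gives
$$\frac d{dt}\langle\widetilde G\rangle_t=\sum_n\operatorname{Tr}\big[Y\varrho_nY^\dagger(\Phi^\dagger(\widetilde G)-G)\big].$$
Adding the two and using (D6),
$$\frac d{dt}\big\langle(n-t-x)^2+\widetilde G\big\rangle_t\le\kappa\sum_n\operatorname{Tr}[Y\varrho_nY^\dagger]=\kappa\frac d{dt}\langle n\rangle_t .$$
As $0\le\widetilde G\le C$ and $(n-t)^2\le2(n-t-x)^2+2x^2$, integration gives $\langle(n-t)^2\rangle_t\le C+2\kappa t$. This proves (4).

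### 6. Adjacent windows

Purify the initial state and dilate $\Phi$. Let $\mathcal X_j$ be the joint space of the exit variable at the $j$th tick, the recorded times $T_1,\dots,T_j$, and all environments so far. The dilation of $\Phi$ followed by $(B_t)_t$ is an isometry $\mathcal W_j:\mathcal X_j\to\mathcal X_{j+1}$ that leaves the earlier records unchanged.

On $\mathcal X_j$, let $x_j$ and $G_j$ be the exit operators $x$ and $G$, and put $e_j=T_j+x_j-j$. By (D1) and (D6),
$$\mathcal W_j^\dagger e_{j+1}\mathcal W_j=e_j,\qquad\mathcal W_j^\dagger(e_{j+1}^2+G_{j+1})\mathcal W_j\le e_j^2+G_j+\kappa,\qquad\mathcal W_j^\dagger x_{j+1}\mathcal W_j=\bar x+O(\delta).$$
By (D1) we also have $\langle e_1\rangle=\langle x\rangle_0-1$, so the first identity gives $\mathbb ET_j=j+O(1)$.

Use the $\mathcal W_j$ to regard the spaces $\mathcal X_j$ as nested, so that the state is a single vector $\Psi$. By the first identity, the increment $I_j=e_{j+1}\Psi-e_j\Psi$ lies in $\mathcal X_{j+1}$ and is orthogonal to $\mathcal X_j$. The increments are therefore mutually orthogonal, and the second relation gives
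$$\|I_j\|^2\le\kappa+\langle G_j\rangle-\langle G_{j+1}\rangle .$$

Let $b_j=1/\ell$ for $n<j\le n+\ell$, let $b_j=-1/\ell$ for $n-\ell<j\le n$, and let $b_j=0$ otherwise. Since $\sum_jb_j=0$ and $\sum_jb_jj=\ell$,
$$v_n(\ell)=\Big\|\sum_jb_je_j\Psi-\sum_jb_j(x_j-\bar x)\Psi\Big\|^2 .$$

The first sum is a combination of $I_{n-\ell+1},\dots,I_{n+\ell-1}$ with coefficients in $[0,1]$. Its squared norm is at most $2\ell\kappa+\langle G_{n-\ell+1}\rangle-\langle G_{n+\ell}\rangle$. Because $G$ is bounded, the last two terms cancel in the average over $n$.

In the second sum, each vector $(x_j-\bar x)\Psi\in\mathcal X_j$ has norm at most $\eta$. For $j\ge2$ its component in $\mathcal X_{j-1}$ is $O(\delta)$, and the remaining components are mutually orthogonal. This sum thus has norm at most $\eta\sqrt{2/\ell}+O(\delta)$.

Since $\delta^2\le\kappa$, we obtain $V(\ell)\le C(\eta^2/\ell+\kappa\ell)$. This proves (5) and completes the proof of Theorem 3. ∎
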